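\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm,top=2cm,bottom=2.5cm]{geometry}

\title{Acyclic Edge Colorings of Complete Bipartite Graphs\\ of Even Maximum Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{conj}[theo]{Conjecture}
\theoremstyle{remark}
\newtheorem{remk}[theo]{Remark}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\maketitle

\begin{abstract}
The acyclic chromatic index $a'(G)$ is the smallest number of colors in a proper edge coloring of $G$ with no two-colored cycle. A conjecture of Fiam\v{c}ik and of Alon, Sudakov, and Zaks asserts that $a'(G)\leq\Delta(G)+2$. It is open even for complete bipartite graphs, where the classical constructions need the size of a part to be tied to a prime. We prove it for every $K_{m,n}$ with $m<n$ and $n\equiv 2\pmod 4$. The coloring is given by an explicit formula and does not depend on how $n/2$ factors.
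\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. A proper edge coloring is \emph{acyclic} if the union of any two color classes is a forest. We write $a'(G)$ for the smallest number of colors in such a coloring of $G$, and $\Delta(G)$ for the maximum degree of $G$. The main question about this parameter is the following.

\begin{conj}[Fiam\v{c}ik \cite{Fiamcik}; Alon, Sudakov, Zaks \cite{ASZ}]\label{conj:main}
Every graph $G$ satisfies $a'(G)\leq\Delta(G)+2$.
\end{conj}

Probabilistic methods give linear bounds. The first is due to Alon, McDiarmid, and Reed \cite{AMR}, and Esperet and Parreau \cite{EP} later obtained $4(\Delta-1)$; see \cite{KLS} for a further improvement. Bernshteyn \cite{Bern} showed that $3\Delta+o(\Delta)$ colors are enough if a fixed bipartite subgraph is forbidden. Cai, Perarnau, Reed, and Watts \cite{CPRW} reached $(1+\varepsilon)\Delta+O(1)$ for graphs whose girth is large in terms of $\varepsilon$.

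For complete bipartite graphs with nearly equal parts, the standard source of sharp bounds is a \emph{perfect $1$-factorization} of $K_{N,N}$. This is a partition of the edges into perfect matchings, any two of which form a Hamilton cycle. Deleting one vertex from it leaves an acyclic coloring of $K_{N-1,N}$ with $N$ colors. Such factorizations exist for $N=p$, $N=2p-1$, and $N=p^2$, where $p$ is an odd prime; see Bryant, Maenhaut, and Wanless \cite{BMW}. Their consequences for Conjecture~\ref{conj:main} are discussed by Basavaraju, Chandran, and Kummini \cite{BCK} and by Venkateswarlu, Sarkar, and Mali \cite{VSM}. These orders form a set of density zero. The recent asymptotic solution of Kotzig's perfect $1$-factorization conjecture by Cheng and Sgueglia \cite{CS} also starts from a nearby prime, and it loses at least the distance to that prime.

We give a construction that works on a whole residue class.

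\begin{theo}\label{theo:main}
If $n\equiv 2\pmod 4$ and $m<n$, then $a'(K_{m,n})\leq n+2$. Thus Conjecture~\ref{conj:main} holds for these graphs.
\end{theo}

\begin{remk}
For $m=n-1\geq 5$, the bound exceeds the true value by at most one. Indeed, in an acyclic $n$-coloring of $K_{n-1,n}$, each color would miss exactly one vertex of the larger part, and each such vertex would miss exactly one color. Adding a vertex would give a $1$-factorization of $K_{n,n}$ in which every two-colored cycle passes through the new vertex, that is, a perfect one. View its factors as permutations. As $n$ is even, an $n$-cycle is odd, so any two factors would have opposite signs. This is impossible for three factors.
\end{remk}

\begin{remk}
Theorem~\ref{theo:main} falls well short of Conjecture~\ref{conj:main}. It gives no new bound for general graphs, and it does not settle $K_{n,n}$ for even $n$, or $K_{m,n}$ with $4\mid n$.
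\end{remk}

In the classical cyclic coloring of $K_{L,L}$, a two-colored path moves through $\Z_L$ with a constant step, and it can close up early if $L$ is composite. We use two copies of this coloring that run in opposite directions. (Such a pair also occurs in the multiplication table of a dihedral group.) Each color exchanges the two copies on an interval that depends on the color. A two-colored path then turns around, retraces its route in the other copy, and turns around again, displaced by one. This displacement prevents it from closing. Section~\ref{sec:tool} isolates the argument, and Section~\ref{sec:proof} applies it.

\section{The Retracing Lemma}\label{sec:tool}

Fix an odd integer $L\geq3$. We consider a properly edge-colored bipartite graph whose two parts consist of \emph{rows} and \emph{columns}. There are $2L$ rows, denoted $p_x$ and $q_x$ for $x\in\Z_L$. Each color $\gamma$ is assigned a \emph{shift} $s(\gamma)\in\Z_L$, which gives the rows a second set of names:
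\[
P_\gamma(y):=p_{\,y-s(\gamma)},\qquad Q_\gamma(y):=q_{\,y+s(\gamma)}\qquad(y\in\Z_L).
\]

Let $\alpha$ and $\beta$ be distinct colors, and put $t:=s(\beta)-s(\alpha)$. Then
\begin{equation}\label{eq:names}
P_\alpha(y)=P_\beta(y+t),\qquad Q_\beta(y)=Q_\alpha(y+t).
\end{equation}
For rows $R$ and $R'$, draw an \emph{arc} $R\to R'$ if some column is joined to $R$ in color $\beta$ and to $R'$ in color $\alpha$. A cycle with colors $\alpha$ and $\beta$ yields a directed cycle of arcs.

\begin{lemma}[Retracing Lemma]\label{lemma:retrace}
Let $J\subseteq\Z_L$ and $e\in\Z_L$. Suppose that every arc has one of the following types:
\begin{enumerate}
\item $P_\beta(y)\to P_\alpha(y-e)$, where $y\in J$;
\item $Q_\beta(y-e)\to Q_\alpha(y)$, where $y\in J$;
\item $Q_\beta(y)\to P_\alpha(y)$;
\item $P_\beta(y)\to Q_\alpha(z)$, where $y,z\notin J$.
\end{enumerate}
Suppose also that
\begin{itemize}
\item[(a)] $J$ contains no coset of the subgroup generated by $t-e$;
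\item[(b)] the pairs $(y,z)$ occurring in arcs of type $4$ form a digraph on $\Z_L\setminus J$ with no loop or directed cycle.
\end{itemize}
Then there is no cycle with colors $\alpha$ and $\beta$.
\end{lemma}

\begin{proof}
Give the two rows displayed in \eqref{eq:names} the \emph{label} $y$. Every row receives exactly one label. Define the \emph{exit} of a row with label $y$ to be the first term of the sequence
\[
y+t,\quad y+t+(t-e),\quad y+t+2(t-e),\quad\ldots
\]
that lies outside $J$. It exists by (a).

An arc of type 1 leads from label $y-t$ to label $y-e$, where $y\in J$. The sequence for label $y-t$ begins with $y$, and deleting this term leaves the sequence for label $y-e$. Hence the two rows have the same exit. An arc of type 2 joins the same two labels in the opposite order, and an arc of type 3 joins equal labels. So arcs of types 1--3 preserve the exit.

An arc of type 4 leads from label $y-t$ to label $z-t$. Since $y,z\notin J$, it changes the exit from $y$ to $z$. By (b), a directed cycle of arcs therefore contains no arc of type 4.

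Only arcs of type 4 lead from a $p$-row to a $q$-row, so such a cycle contains no arc of type 3 either. Its arcs are thus all of type 1 or all of type 2. Their parameters $y\in J$ then change at every step by $t-e$, or at every step by $e-t$. They consequently run through a coset of the subgroup generated by $t-e$, contradicting (a).
\end{proof}

The following observation will verify (a) in every application.

\begin{lemma}\label{lemma:coset}
If $\Z_L\setminus J$ consists of $k\geq1$ cyclically consecutive residues and $2(t-e)\equiv\pm k\pmod L$, then condition \emph{(a)} holds.
\end{lemma}

\begin{proof}
Since $L$ is odd, $t-e$ generates the same subgroup as $d:=\gcd(k,L)$. As $d\leq k$, any $k$ consecutive residues meet every coset of this subgroup.
\end{proof}

\section{Complete bipartite graphs}\label{sec:proof}

The case $n=2$ of Theorem~\ref{theo:main} is trivial, and an acyclic coloring remains acyclic on subgraphs. It therefore suffices to color $K_{2L-1,2L}$ acyclically with $2L+2$ colors for every odd $L\geq3$.

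\subsection{The coloring}

The rows are as in Section~\ref{sec:tool}. The $2L-1$ columns are
\[
u_0,\ldots,u_{L-2}\qquad\text{and}\qquad v_0,\ldots,v_{L-1}.
\]
The $2L+2$ colors are $A_i$ and $B_i$ for $-1\leq i\leq L-1$, with shifts
\[
s(A_i):=\frac{i+1}{2},\qquad s(B_i):=\frac{i}{2}.
\]
Division by $2$ takes place in $\Z_L$. Indices of columns and colors are integers, and inequalities between them have their usual meaning. We write $[a,b]$ for the set of integers $y$ with $a\leq y\leq b$, and identify $[0,L-1]$ with $\Z_L$.

The following table gives the row to which each column is joined in each color $\gamma$.
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cc|cc}
 &\multicolumn{2}{c|}{\gamma=A_i}&\multicolumn{2}{c}{\gamma=B_i}\\
 & y<i & y>i & y<i & y>i\\ \hline
u_y & Q_\gamma(y) & P_\gamma(y) & P_\gamma(y) & Q_\gamma(y+1)\\
v_y & P_\gamma(y+1) & Q_\gamma(y) & Q_\gamma(y) & P_\gamma(y)
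\end{array}
\end{equation}
A column with index $i$ has no edge of color $A_i$ or $B_i$.

\begin{lemma}\label{lemma:proper}
Table \eqref{eq:table} defines a proper edge coloring of $K_{2L-1,2L}$.
\end{lemma}

\begin{proof}
All arguments of $P_\gamma$ and $Q_\gamma$ in the table lie in $[0,L-1]$, because $i\leq L-1$ and there is no column $u_{L-1}$. In color $A_i$ or $B_i$, the columns with $y<i$ use distinct rows with arguments at most $i$. The columns with $y>i$ use distinct rows with arguments greater than $i$. So each color class is a matching.

It remains to check that each column is joined to each row exactly once. Substituting the shifts into \eqref{eq:table} gives the neighbors of each column:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|l|l}
\text{column}&\text{row}&\text{from the colors }A_i&\text{from the colors }B_i\\ \hline
u_y&p_{y-r/2}& r=i+1\in[0,y]& r=i\in[y+1,L-1]\\
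u_y&q_{y+r/2}& r=i+1\in[y+2,L]& r=i+2\in[1,y+1]\\
v_y&p_{y-r/2}& r=i-1\in[y,L-2]& r=i\in[-1,y-1]\\
v_y&q_{y+r/2}& r=i+1\in[0,y]& r=i\in[y+1,L-1]
\end{array}
\]
In each line, the two ranges partition a set of $L$ consecutive integers. Hence $r/2$ takes every value in $\Z_L$ exactly once.
\end{proof}

We now apply Lemma~\ref{lemma:retrace} to each pair of colors. If the two colors have indices $i$ and $j$, then columns with index $i$ or $j$ contribute no arcs. Every other column contributes one arc, which can be read from \eqref{eq:table}. Below, entries for $u_y$ are omitted when $y=L-1$.

\subsection{Two colors of the same kind}

Let $i<j$, and let $(\alpha,\beta)$ be $(A_i,A_j)$ or $(B_i,B_j)$. Take
\[
J:=\Z_L\setminus[i+1,j],\qquad e:=0.
\]
Since $2t\equiv j-i$, Lemma~\ref{lemma:coset} gives (a).

A column with $y<i$ or $y>j$ is treated by the same entry of \eqref{eq:table} in both colors. Its arc is $P_\beta(z)\to P_\alpha(z)$ or $Q_\beta(z)\to Q_\alpha(z)$, where $z\in[0,i]\cup[j+1,L-1]=J$. This arc has type 1 or 2.

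For $i<y<j$, the arcs are as follows:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c}
(\alpha,\beta)&u_y&v_y\\ \hline
(A_i,A_j)&Q_\beta(y)\to P_\alpha(y)&P_\beta(y+1)\to Q_\alpha(y)\\
(B_i,B_j)&P_\beta(y)\to Q_\alpha(y+1)&Q_\beta(y)\to P_\alpha(y)
\end{array}
\]
Both $y$ and $y+1$ belong to $[i+1,j]$, so these arcs have type 3 or 4. The pairs in (b) all have the form $(y+1,y)$ in the first line, and $(y,y+1)$ in the second. In either case they are strictly monotone within an interval of integers, so (b) holds. Thus there is no cycle with colors $\alpha$ and $\beta$.

\subsection{Two colors of different kinds}

Let $\beta=A_i$ and $\alpha=B_j$, where $i$ and $j$ are arbitrary. Then $2t\equiv i+1-j$, and the arcs are as follows:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c}
 &u_y&v_y\\ \hline
y<\min(i,j)&Q_\beta(y)\to P_\alpha(y)&P_\beta(y+1)\to Q_\alpha(y)\\
y>\max(i,j)&P_\beta(y)\to Q_\alpha(y+1)&Q_\beta(y)\to P_\alpha(y)\\
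i<y<j&P_\beta(y)\to P_\alpha(y)&Q_\beta(y)\to Q_\alpha(y)\\
j<y<i&Q_\beta(y)\to Q_\alpha(y+1)&P_\beta(y+1)\to P_\alpha(y)
\end{array}
\]
At most one of the last two lines occurs, and we choose $J$ and $e$ accordingly.

{\sc Case 1:} $|i-j|\leq1$. Neither line occurs. Take $J:=\emptyset$ and $e:=0$, so that (a) is trivial.

{\sc Case 2:} $j\geq i+2$. Take $J:=[i+1,j-1]$ and $e:=0$. The arcs in the third line have types 1 and 2, and $2(t-e)\equiv-|J|$.

{\sc Case 3:} $i\geq j+2$. Take $J:=[j+2,i]$ and $e:=1$. The arcs in the fourth line have types 2 and 1, with parameter $y+1\in J$, and $2(t-e)\equiv i-j-1=|J|$.

In Cases 2 and 3, $J$ is an interval with $|J|=|i-j|-1\leq L-1$. Its complement consists of $k=L-|J|\geq1$ cyclically consecutive residues, and $2(t-e)\equiv\pm k$. So (a) follows from Lemma~\ref{lemma:coset}.

In all three cases, $J$ is disjoint from both of the intervals
\[
I^-:=[0,\min(i,j)]\qquad\text{and}\qquad I^+:=[\max(i,j)+1,L-1].
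\]
Hence the arcs in the first two lines have type 3 or 4. The pairs in (b) are decreasing pairs $(y+1,y)$ inside $I^-$ and increasing pairs $(y,y+1)$ inside $I^+$. Since $I^-$ and $I^+$ are disjoint, (b) holds. Again there is no cycle with colors $\alpha$ and $\beta$.

Every pair of colors has now been considered. Together with Lemma~\ref{lemma:proper}, this proves Theorem~\ref{theo:main}. \qed

\section{Concluding remarks}

The only arithmetic used above is that $2$ is invertible modulo $L$. This enters through the shifts. The displacement $y\mapsto y+1$ in \eqref{eq:table} must be compensated by two steps of the color index, as the second and third lines of the table in the proof of Lemma~\ref{lemma:proper} show. The case $4\mid n$ therefore needs a different construction.

In our coloring, each row misses exactly three colors. To prove Conjecture~\ref{conj:main} for $K_{2L,2L}$ one could try to add a column using only these missing colors. However, if the new column is joined to $q$-rows in two colors, then its arc need not have any of the four types in Lemma~\ref{lemma:retrace}. We do not know how to prevent the resulting cycles.

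\begin{thebibliography}{99}

\bibitem{AMR} N. Alon, C. McDiarmid, and B. Reed. Acyclic coloring of graphs. \emph{Random Structures \& Algorithms} 2 (1991), 277--288.

\bibitem{ASZ} N. Alon, B. Sudakov, and A. Zaks. Acyclic edge colorings of graphs. \emph{J. Graph Theory} 37 (2001), 157--167.

\bibitem{BCK} M. Basavaraju, L. S. Chandran, and M. Kummini. $d$-Regular graphs of acyclic chromatic index at least $d+2$. arXiv:0804.4681.

\bibitem{Bern} A. Bernshteyn. New bounds for the acyclic chromatic index. arXiv:1412.6237.

\bibitem{BMW} D. Bryant, B. Maenhaut, and I. M. Wanless. A family of perfect factorisations of complete bipartite graphs. \emph{J. Combin. Theory Ser. A} 98 (2002), 328--342.

\bibitem{CPRW} X. S. Cai, G. Perarnau, B. Reed, and A. B. Watts. Acyclic edge colourings of graphs with large girth. arXiv:1411.3047.

\bibitem{CS} Y. Cheng and A. Sgueglia. The perfect $1$-factorisation conjecture holds asymptotically. arXiv:2607.09459.

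\bibitem{EP} L. Esperet and A. Parreau. Acyclic edge-coloring using entropy compression. \emph{European J. Combin.} 34 (2013), 1019--1027.

\bibitem{Fiamcik} J. Fiam\v{c}ik. The acyclic chromatic class of a graph (in Russian). \emph{Math. Slovaca} 28 (1978), 139--145.

\bibitem{KLS} L. Kirousis, J. Livieratos, and A. Singh. An improvement on the bound for the acyclic chromatic index. arXiv:2602.14859.

\bibitem{VSM} A. Venkateswarlu, S. Sarkar, and A. Sai Mali. On acyclic edge-coloring of complete bipartite graphs. arXiv:1503.03283.

\end{thebibliography}

\end{document}
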